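\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage{bm}
\usepackage{fullpage}

\newtheorem{teor}{Theorem}[section]
\newtheorem*{teor*}{Theorem}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{corol}[teor]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[teor]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ent}{\mathcal{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\Iw}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tG}{\mathtt{G}}
\newcommand{\tK}{\mathtt{K}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\sK}{\mathsf{K}}

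\numberwithin{equation}{section}

\title{A short proof of the reduction to level $0$ for blocks of
$\ell$-modular representations of $GL(n,F)$ and its inner forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider the smooth representations of an inner form of a $p$-adic general
linear group, with coefficients in an algebraically closed field in which $p$ is
invertible. Chinello proved that each block of this category is equivalent to a
level-$0$ block of a product of groups of the same kind. His proof rests on an
isomorphism of Hecke algebras, obtained by a long verification of relations. We
construct such an isomorphism without any presentation of either algebra. The
centralizer of a simple stratum acts on the family of intertwining lines of the
Heisenberg representation, and the orbit of the unit is the image of the
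standard basis. No tameness assumption is made.

\medskip\noindent
\emph{Keywords:} blocks, simple types, Hecke algebras, modular representations
of $p$-adic groups, level-$0$ representations.
\quad\emph{MSC 2020:} 22E50, 20C08, 20C20.
\end{abstract}

\section*{Introduction}

Throughout, $F$ is a non-archimedean local field with residue characteristic
$p$, $D$ is a finite-dimensional central division $F$-algebra and $G=GL_m(D)$.
We fix an algebraically closed field $R$ whose characteristic is not $p$ and we
write $\RR_R(G)$ for the category of smooth $R$-representations of $G$. This
category is a product of indecomposable subcategories, its \emph{blocks}.

\smallskip
Our aim is to give a short proof of the following result of Chinello
\cite{Chi18}.

\begin{teor*}
Each block of $\RR_R(G)$ is equivalent to a level-$0$ block of $\RR_R(G')$,
where $G'$ is a finite product of groups $GL_n(D')$, each $D'$ being a central
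division algebra over a finite extension of $F$.
\end{teor*}

\noindent
A block of $\RR_R(G')$ has level $0$ if its objects are generated by their
vectors fixed under the pro-$p$-radical of a maximal compact subgroup. We also
recover the more precise statements of \cite{Chi18}: the isomorphism of Hecke
algebras, the identification of the level-$0$ block and the dependence on
choices.

\smallskip
For complex coefficients, the blocks were determined by Bernstein \cite{Ber84}.
The theory of types \cite{BK93,BK98,SS12} identifies each of them with the
category of modules over a tensor product of affine Hecke algebras of type A,
and the theorem follows from this description.

\smallskip
For general $R$, the blocks were determined by Vign\'eras \cite{Vig98} when
$D=F$ and by S\'echerre and Stevens \cite{SS16} for all $D$. In positive
characteristic the representation induced from a type need not be projective,
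so Chinello works with a Heisenberg representation $\eta$ of a pro-$p$-group
$J^1$. The intertwining of $\eta$ is $J^1B^\times J^1$, with
$B^\times=GL_n(D')$. The main step of \cite{Chi18} is an isomorphism
\[
\HH_R(B^\times,K^1)\cong\HH_R(G,\eta),\tag{$*$}
\]
where $K^1$ is the pro-$p$-radical of $K=GL_n(\ent_{D'})$. It is obtained by
checking in $\HH_R(G,\eta)$ the seven families of relations of a presentation of
$\HH_R(B^\times,K^1)$, which is itself the main result of \cite{Chi17}. More
recently, reductions to depth zero for tame reductive groups were obtained by
Adler, Fintzen, Mishra and Ohara \cite{AFMO24} for complex representations and
by Dat and Fintzen \cite{DF26} for modular and integral ones. Following a
strategy of Dat \cite{Dat18}, the latter paper compares coefficient systems on
two buildings by means of a consistent family of Heisenberg--Weil
representations, and it recovers an isomorphism $(*)$ under tameness
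assumptions. As far as we know, \cite{Chi18} contains the only proof valid
without them.

\smallskip
Our proof of $(*)$ goes as follows. For $b\in B^\times$, the functions in
$\HH_R(G,\eta)$ supported on $J^1bJ^1$ form a line $\HH_b$, and we must choose a
vector in each line. A $\beta$-extension of $\eta$ makes $K$ act on the family
of these lines. Let $\Pi$ be the usual element normalizing the Iwahori subgroup
of $K$. An elementary matrix computation (lemma \ref{lem:intersection}) shows
that multiplication by a non-zero element of $\HH_{\Pi^i}$ carries $\HH_b$ to
$\HH_{\Pi^ib}$, up to an idempotent which is injective on this line. Thus $\Pi$
acts on the family too. Since the building of $B^\times$ is simply connected,
the two actions combine into an action of $B^\times$. The orbit of the unit
provides the required vectors, and the resulting linear bijection $(*)$ is
compatible with left multiplication by a set of generators by its very
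construction. We use only one simple stratum and one $\beta$-extension. We need
no presentation of a Hecke algebra, no transfer of simple characters and no
Iwahori decomposition of $J^1$.

\smallskip
The idea of passing from parahoric subgroups to the whole group through the
building is present in \cite{Dat18,DF26}. Here it is reduced to the classical
description of a group as an amalgam of parahoric subgroups. Lemma
\ref{lem:intersection} is a three-factor version of the simple intersection
property (theorem 1.6.1 of \cite{BK93}; see \cite{Sec05a} for inner forms), and
it replaces the support computations of \cite{Chi18}. Lemma \ref{lem:trace} is a
familiar argument of the theory of types. The passage from $(*)$ to the theorem
is formal and follows Chinello's plan. Like him, we take as known the
construction of simple and semisimple types, the basic theorem on covers and the
block decomposition of \cite{SS16}. No result of \cite{Chi17} or \cite{Chi18} is
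used.

\smallskip
Section \ref{sec:prelim} collects general facts on Hecke algebras and section
\ref{sec:simple} states what we need from the theory of simple types. Section
\ref{sec:isom}, which contains the new argument, proves $(*)$. Section
\ref{sec:semisimple} extends it to semisimple types, and section
\ref{sec:equivalence} deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

All representations are smooth and have coefficients in $R$. In this section
$\tG$ is a locally profinite group, $\tK$ is an open pro-$p$-subgroup and
$(\sigma,V_\sigma)$ is an irreducible representation of $\tK$.

\subsection{Hecke algebras}\label{subsec:Hecke}

The algebra $\HH_R(\tG,\sigma)$ consists of the compactly supported functions
$\Phi:\tG\to\End_R(V_\sigma)$ satisfying $\Phi(kgk')=\sigma(k)\Phi(g)\sigma(k')$
for $k,k'\in\tK$, with product
\[
(\Phi\Psi)(g)=\sum_{x\in\tG/\tK}\Phi(x)\Psi(x^{-1}g).
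\]
Let $\HH_g$ be the subspace of functions supported in $\tK g\tK$. The elements
of $\HH_g\HH_h$ are supported in $\tK g\tK h\tK$, and evaluation at $g$
identifies $\HH_g$ with
\[
I_g(\sigma)=\{a\in\End_R(V_\sigma)\mid \sigma(gxg^{-1})\,a=a\,\sigma(x)
\text{ for all }x\in\tK\cap g^{-1}\tK g\}.
\]
We use the same notation for a representation of any compact open subgroup. The
\emph{intertwining} $I_\tG(\sigma)$ is the set of $g$ such that
$I_g(\sigma)\neq0$.

Suppose that $\sigma$ extends to a representation $\tilde\sigma$ of a compact
group $\tilde\tK$ in which $\tK$ is normal. For $k\in\tilde\tK$, let
$[k]\in\HH_k$ be the function equal to $\tilde\sigma$ on $k\tK$. Then
\begin{equation}\label{eq:bracket}
([k]\Phi)(g)=\tilde\sigma(k)\Phi(k^{-1}g)
\qquad\text{and}\qquad
(\Phi[k])(g)=\Phi(gk^{-1})\tilde\sigma(k).
\end{equation}
Hence $k\mapsto[k]$ is a homomorphism from $\tilde\tK/\tK$ to the group of units
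of $\HH_R(\tG,\sigma)$, and $[k]\HH_g[k']=\HH_{kgk'}$.

When $\sigma$ is trivial we write $\HH_R(\tG,\tK)$. Let $\varphi_g$ be the
characteristic function of $\tK g\tK$ divided by $|\tK g\tK/\tK|$, which is a
power of $p$. The $\varphi_g$, with $g\in\tK\backslash\tG/\tK$, form a basis. As
a distribution, $\varphi_g$ is $\epsilon*\delta_g*\epsilon$, where $\epsilon$ is
the $R$-valued Haar measure of total mass $1$ on $\tK$. Therefore
\begin{equation}\label{eq:phi}
\varphi_g\varphi_h=\int_\tK\varphi_{gkh}\,dk .
\end{equation}

\begin{lemma}\label{lem:trace}
If $\dim I_g(\sigma)=1$ and if $\Phi\in\HH_g$ and $\Psi\in\HH_{g^{-1}}$ are
non-zero, then $\Phi\Psi\neq0$.
\end{lemma}

\begin{proof}
The representations $\sigma$ and $x\mapsto\sigma(g^{-1}xg)$ of the pro-$p$-group
$Q=\tK\cap g\tK g^{-1}$ are semisimple. By hypothesis they have exactly one
irreducible constituent $\rho$ in common, and it has multiplicity one in each.
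Thus $\Phi(g)\Psi(g^{-1})$ is $c$ times the projector onto $\rho$, for some
$c\in R^\times$. The operator
\[
(\Phi\Psi)(1)=\sum_{k\in\tK/Q}\sigma(k)\Phi(g)\Psi(g^{-1})\sigma(k)^{-1}
\]
has trace $c\,[\tK:Q]\dim\rho$. This is non-zero because $[\tK:Q]$ and
$\dim\rho$ are powers of $p$.
\end{proof}

\subsection{The category $\RR(\tG,\sigma)$}

For a representation $(\pi,V)$ of $\tG$, put
$\mathbf{M}_\sigma(V)=\Hom_\tK(\sigma,V)=\Hom_\tG(\ind_\tK^\tG\sigma,V)$. This is
a right module over $\HH_R(\tG,\sigma)\cong\End_\tG(\ind_\tK^\tG\sigma)$, with
\begin{equation}\label{eq:action}
f\cdot\Phi=\sum_{x\in\tK\backslash\tG}\pi(x^{-1})\circ f\circ\Phi(x).
\end{equation}
Let $\RR(\tG,\sigma)$ be the full subcategory of those $V$ which are generated
by the images of the maps in $\mathbf{M}_\sigma(V)$. When $\sigma$ is trivial we
write $\RR(\tG,\tK)$, and then $\mathbf{M}_\sigma(V)=V^\tK$.

\begin{prop}\label{prop:Morita}
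If $\RR(\tG,\sigma)$ is a direct factor of $\RR_R(\tG)$, then
$\mathbf{M}_\sigma$ is an equivalence from $\RR(\tG,\sigma)$ to
$\Mod\HH_R(\tG,\sigma)$, with quasi-inverse
$W\mapsto W\otimes_{\HH_R(\tG,\sigma)}\ind_\tK^\tG\sigma$.
\end{prop}

\begin{proof}
The category $\RR(\tG,\sigma)$ is abelian and has arbitrary direct sums. The
object $\ind_\tK^\tG\sigma$ is a generator by definition, it is finitely
generated, and it is projective because $\tK$ is a pro-$p$-group. So Morita's
theorem applies (see I.6.6 of \cite{Vig96}).
\end{proof}

\section{Maximal simple types}\label{sec:simple}

Let $[\Lambda,\nu,0,\beta]$ be a simple stratum of $A=M_m(D)$, possibly null.
Let $\mathfrak{A}$ be the hereditary order defined by $\Lambda$, let $\PP$ be
its radical and put $U^1=1+\PP$. Let $B$ be the centralizer in $A$ of the field
$E=F[\beta]$. We assume that the order $\mathfrak{A}\cap B$ is maximal. We
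identify $B$ with $M_n(D')$ and $\mathfrak{A}\cap B$ with $M_n(\ent)$, where $D'$
is a central division $E$-algebra with ring of integers $\ent$, maximal ideal
$\wp$ and uniformizer $\varpi$. Then $\QQ=\PP\cap B$ is $M_n(\wp)$. We put
\[
K=GL_n(\ent),\qquad K^1=1+\QQ .
\]
The matrix units of $B$ lie in $\mathfrak{A}$, so $A=M_n(A_0)$ and
$\PP=M_n(\PP_0)$, for an $F$-algebra $A_0$ containing $D'$ and a lattice $\PP_0$
of $A_0$. This lattice is the radical of the unique hereditary order of $A_0$
normalized by $E^\times$ (paragraphs 1.4--1.5 of \cite{Sec05b} and lemma 1.6 of
\cite{Sec05a}). By uniqueness it is normalized by $D'^\times$. Thus $\PP_0$ is an
$(\ent,\ent)$-bimodule such that
\begin{equation}\label{eq:P0}
\PP_0\cap D'=\wp,\qquad \varpi\PP_0=\PP_0\varpi,
\end{equation}
and $U^1$ is normalized by $K$ and by the scalar matrix $\varpi$.

The stratum defines compact open subgroups $H^1\subset J^1\subset J$ of $G$ and
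a set of simple characters of $H^1$. We fix a simple character and we denote by
$\eta$ its Heisenberg representation, an irreducible representation of $J^1$. We
use the following facts, for which we refer to paragraphs 2.2--2.4 of
\cite{MS14}, in particular propositions 2.1 and 2.4.

\begin{itemize}
\item[(T1)] The pro-$p$-group $J^1$ is normal in $J=KJ^1$, it is contained in
$U^1$, and $J^1\cap B^\times=K^1$.
\item[(T2)] We have $I_G(\eta)=J^1B^\times J^1$ and $\dim I_b(\eta)=1$ for all
$b\in B^\times$.
\item[(T3)] There is a \emph{$\beta$-extension} of $\eta$, that is, an extension
$\kappa$ to $J$ such that $I_b(\kappa)\neq0$ for all $b\in B^\times$. The others
are the twists of $\kappa$ by the characters $\chi\circ N_{B/E}$ of
$J/J^1=K/K^1$, where $N_{B/E}$ is the reduced norm and $\chi$ is a character of
$\ent_E^\times$ trivial on $1+\wp_E$.
\end{itemize}

\noindent
Since $I_b(\kappa)\subset I_b(\eta)$, it follows that $I_b(\kappa)=I_b(\eta)$ for
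all $b\in B^\times$.

\section{The isomorphism $\HH_R(B^\times,K^1)\cong\HH_R(G,\eta)$}\label{sec:isom}

We keep the notation of section \ref{sec:simple}, we fix a $\beta$-extension
$\kappa$ and we write $\HH=\HH_R(G,\eta)$.

\subsection{The group $B^\times$}

Let $\Iw$ be the Iwahori subgroup of elements of $K$ which are upper triangular
modulo $\wp$ and let $\Iw^1$ be its pro-$p$-radical. Put
\[
\Pi=\begin{pmatrix}0&1_{n-1}\\ \varpi&0\end{pmatrix},\qquad
\tau_i=\begin{pmatrix}1_{n-i}&0\\0&\varpi1_i\end{pmatrix}\quad(0\leq i\leq n).
\]
Then $\Pi$ normalizes $\Iw$ and $\Iw^1$, $\Pi^n=\varpi$ and $\Pi^i\in\tau_iK$.
For $i\in\Z$ we put
\[
K_i=\Pi^iK\Pi^{-i},\qquad N_i=K^1\cdot\Pi^iK^1\Pi^{-i}.
\]
These depend only on $i$ modulo $n$. For $0\leq i<n$, the set $N_i$ is the group
of elements of $K$ congruent modulo $\wp$ to a matrix
$\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ with diagonal blocks
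of sizes $n-i$ and $i$. We have $N_i\subset\Iw^1\subset\Iw\subset K\cap K_i$, and
$K\cap K_i$ normalizes $N_i$.

\begin{lemma}\label{lem:amalgam}
Let $K$ act on a set $X$ and let $\alpha$ be a permutation of $X$. Suppose that
$\alpha^i\circ k=k'\circ\alpha^i$ whenever $i\in\Z$ and $k,k'\in K$ satisfy
$\Pi^ik=k'\Pi^i$. Then the action of $K$ extends uniquely to an action of
$B^\times$ in which $\Pi$ acts by $\alpha$.
\end{lemma}

\begin{proof}
We use the following classical fact (\cite{Sou73}; see also chapter II.12 of
\cite{BH99}): if a group acts on a simply connected simplicial complex with a
simplex as strict fundamental domain, then it is the sum of the stabilizers of
the vertices of this simplex, amalgamated along their intersections.

Let $B^0$ be the group of elements of $B^\times$ whose reduced norm is a unit, so
that $B^\times=B^0\rtimes\langle\Pi\rangle$. The building of $B^\times$, whose
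vertices are the homothety classes of $\ent$-lattices in $D'^n$, is contractible
\cite{BT72}. The chamber with vertices $\Pi^i\ent^n$, $0\leq i<n$, is a strict
fundamental domain for $B^0$, and its vertices have stabilizers $K_i$. So $B^0$
is the amalgamated sum of the $K_i$.

For $i\in\Z$, let $\Pi^ik\Pi^{-i}\in K_i$ act on $X$ by
$\alpha^i\circ k\circ\alpha^{-i}$. By hypothesis these actions agree on
$K_i\cap K_j$ for all $i,j\in\Z$, so they extend to an action of $B^0$.
Conjugation by $\Pi$ corresponds to conjugation by $\alpha$ on each $K_i$, hence
on $B^0$, and we obtain an action of $B^\times$. It is unique because $K$ and
$\Pi$ generate $B^\times$.
\end{proof}

\subsection{An intersection property}

\begin{lemma}\label{lem:intersection}
For $i\in\Z$ and $b\in B^\times$ we have
\[
U^1\Pi^iU^1bU^1\cap B^\times=N_i\Pi^ibK^1 .
\]
In particular $J^1bJ^1\cap B^\times=K^1bK^1$.
\end{lemma}

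\begin{proof}
The last assertion follows from the case $i=0$ and (T1). Put $c=\Pi^ib$ and
$U'=\Pi^iU^1\Pi^{-i}$. We must show that $U^1U'cU^1\cap B^\times$ is contained in
$N_icK^1$, the other inclusion being clear. We may assume $0\leq i<n$, so that
$U'=\tau U^1\tau^{-1}$ with $\tau=\tau_i$. The group $\Iw$ normalizes $U^1$, $U'$
and $N_i$, and $K$ normalizes $U^1$ and $K^1$. So the assertion depends only on
$\Iw cK$, and by the Iwahori--Bruhat decomposition we may assume that $c$ is
diagonal with entries in $\varpi^\Z$. Put $U^1_c=cU^1c^{-1}$ and
$K^1_c=cK^1c^{-1}$. It remains to prove that
\[
h=gv\in B^\times,\quad g\in U^1U',\quad v\in U^1_c
\qquad\Longrightarrow\qquad h\in N_iK^1_c .
\]

By (\ref{eq:P0}) the left $\ent$-module $\PP_0/\wp$ is torsion-free, hence free,
so $\wp$ is a direct summand of $\PP_0$. Therefore there is a left $D'$-linear
projection $A_0\to D'$ mapping $\PP_0$ onto $\wp$. In the same way there is a
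right $D'$-linear one. Both map $\varpi^a\PP_0=\PP_0\varpi^a$ onto $\wp^{a+1}$
for all $a\in\Z$. Applying them to each entry, we get projections
$\mathsf{l},\mathsf{r}:A\to B$, which are left and right $B$-linear respectively.
Both map $d\PP d'$ into $d\QQ d'$ whenever $d$ and $d'$ are diagonal with entries
in $\varpi^\Z$. In particular they map $U^1_c$ into $K^1_c$.

The matrices $\tau$ and $\bar\tau=\varpi\tau^{-1}$ lie in $\mathfrak{A}$, and
$U'=1+\tau\PP\tau^{-1}=1+\bar\tau^{-1}\PP\bar\tau$. Expanding the products, we
find
\[
g\in U^1U'\subset1+\PP\tau^{-1},\qquad g^{-1}\in U'U^1\subset1+\bar\tau^{-1}\PP .
\]
So $x=\mathsf{l}(g)\in1+\QQ\tau^{-1}$ and
$y=\mathsf{r}(g^{-1})\in1+\bar\tau^{-1}\QQ$. This means that $x$ and $y$ have
entries in $\ent$ and that, in blocks of sizes $n-i$ and $i$,
\[
x\equiv\begin{pmatrix}1&*\\0&*\end{pmatrix},\qquad
y\equiv\begin{pmatrix}*&*\\0&1\end{pmatrix}\pmod\wp .
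\]
On the other hand,
\[
x=\mathsf{l}(hv^{-1})=h\,\mathsf{l}(v^{-1})\in hK^1_c,\qquad
yh=\mathsf{r}(g^{-1}h)=\mathsf{r}(v)\in K^1_c,
\]
and so $yx\in K^1_c$. Let $z=\diag(1_{n-i},(yx)_{22})$, where the index $22$
denotes the lower right block. As $c$ is diagonal, $K^1_c=1+c\QQ c^{-1}$ is
defined by conditions on individual entries, so $z\in K^1_c$. Thus $z$ lies in a
compact group and has entries in $\ent$, which gives $z\in K$. Since
$(yx)_{22}\equiv x_{22}$ modulo $\wp$, we have $xz^{-1}\in N_i$. Hence
$h\in xK^1_c=xz^{-1}K^1_c\subset N_iK^1_c$.
\end{proof}

\subsection{The lines $\HH_b$}

By (T2) and lemma \ref{lem:intersection}, the space $\HH_b$ is a line for every
$b\in B^\times$ and
\begin{equation}\label{eq:lines}
\HH=\bigoplus_{b\in K^1\backslash B^\times/K^1}\HH_b .
\end{equation}
The representation $\kappa$ provides elements $[k]\in\HH_k$ for $k\in K$, as in
paragraph \ref{subsec:Hecke}. If $N$ is a group with
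$K^1\subset N\subset\Iw^1$, we define the idempotent
\[
e_N=\frac1{[N:K^1]}\sum_{u\in N/K^1}[u].
\]
We abbreviate $e=e_{\Iw^1}$ and $e_i=e_{N_i}$. Note that $ee_i=e$.

\begin{lemma}\label{lem:lines}
Let $b\in B^\times$ and $\Phi\in\HH_b$.
\begin{enumerate}
\item If $k,k'\in K$ and $kb=bk'$, then $[k]\Phi=\Phi[k']$.
\item If $k\in K$ and $kb\in K^1bK^1$, then $[k]\Phi=\Phi$.
\item If $e_N\Phi=0$, then $\Phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first point both sides lie in $\HH_{kb}$. By (\ref{eq:bracket}) their
values at $kb$ are $\kappa(k)\Phi(b)$ and $\Phi(b)\kappa(k')$, which are equal
because $\Phi(b)\in I_b(\eta)=I_b(\kappa)$. For the second, write $k_1kb=bk_2$
with $k_1,k_2\in K^1$ and apply the first. For the third, the $u\in N$ such that
$ub\in K^1bK^1$ form the subgroup $N'=K^1(N\cap bK^1b^{-1})$. By the second point
and (\ref{eq:lines}), the component of $e_N\Phi$ in $\HH_b$ is
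$[N:N']^{-1}\Phi$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $i\in\Z$ and let $T\in\HH_{\Pi^i}$ be non-zero.
\begin{enumerate}
\item For every $b\in B^\times$ we have $T\HH_b\subset e_i\HH_{\Pi^ib}$.
\item We have $eT=Te$, and this element is invertible in the algebra $e\HH e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $T\HH_b$ are supported in $J^1\Pi^iJ^1bJ^1$, so lemma
\ref{lem:intersection} gives
\[
T\HH_b\subset\sum_{u\in N_i}\HH_{u\Pi^ib}=\sum_{u\in N_i}[u]\HH_{\Pi^ib}.
\]
Now $T=e_iT$ by lemma \ref{lem:lines}(2), because $N_i\Pi^i=K^1\Pi^iK^1$, and
$e_i[u]=e_i$ for $u\in N_i$. This proves the first point.

By lemma \ref{lem:lines}(1) we have $[u]T=T[\Pi^{-i}u\Pi^i]$ for $u\in\Iw^1$.
Averaging over $\Iw^1$, which is normalized by $\Pi$, we get $eT=Te$. Let
$T'\in\HH_{\Pi^{-i}}$ be non-zero. By the first point and lemma \ref{lem:trace},
$TT'\in R^\times e_i$ and $T'T\in R^\times e_{-i}$. So $(eT)(eT')$ and
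$(eT')(eT)$ lie in $R^\times e$.
\end{proof}

\subsection{An action of $B^\times$ on the lines}

Consider the set
\[
\LL=\{(b,\Phi)\mid b\in B^\times,\ \Phi\in\HH_b\}.
\]
The group $K$ acts on it on both sides, by $k(b,\Phi)=(kb,[k]\Phi)$ and
$(b,\Phi)k=(bk,\Phi[k])$.

We fix a non-zero $\gamma\in\HH_\Pi$ and we put $t=e\gamma$. By lemma
\ref{lem:product}(2) the powers $t^i$ are defined in $e\HH e$ for all $i\in\Z$,
with $t^0=e$. Let $(b,\Phi)\in\LL$. By lemmas \ref{lem:product}(1) and
\ref{lem:lines}(3) there is a unique $\Psi\in\HH_{\Pi b}$ such that
$e\Psi=t\Phi$, and we set $\alpha(b,\Phi)=(\Pi b,\Psi)$. The linear map
$\Phi\mapsto\Psi$ is injective, since $t\Phi=0$ implies $e\Phi=0$. So $\alpha$ is
a permutation of $\LL$. It commutes with the right action of $K$. By induction,
for all $i\in\Z$, $\Phi\in\HH_b$ and $\Psi\in\HH_{\Pi^ib}$ we have
\begin{equation}\label{eq:alpha}
\alpha^i(b,\Phi)=(\Pi^ib,\Psi)\iff e\Psi=t^i\Phi .
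\end{equation}

\begin{prop}\label{prop:basis}
There are non-zero elements $\Phi_b\in\HH_b$, for $b\in B^\times$, such that
$\Phi_1=1$, $\Phi_\Pi=\gamma$ and
\begin{equation}\label{eq:Phi}
[k]\Phi_b[k']=\Phi_{kbk'},\qquad \Phi_{\Pi^i}\Phi_b=e_i\Phi_{\Pi^ib}
\end{equation}
for all $k,k'\in K$, $i\in\Z$ and $b\in B^\times$.
\end{prop}

\begin{proof}
Define $T_i\in\HH_{\Pi^i}$ by $\alpha^i(1,1)=(\Pi^i,T_i)$. Then $eT_i=t^i$ and
$T_1=\gamma$. For $\Phi\in\HH_b$, lemmas \ref{lem:product}(1) and
\ref{lem:lines}(3) give a unique $\Psi\in\HH_{\Pi^ib}$ with $e_i\Psi=T_i\Phi$.
Multiplying by $e$, we get $e\Psi=t^i\Phi$. So (\ref{eq:alpha}) can be refined to
\begin{equation}\label{eq:alpha2}
\alpha^i(b,\Phi)=(\Pi^ib,\Psi)\iff e_i\Psi=T_i\Phi .
\end{equation}

Suppose that $\Pi^ik=k'\Pi^i$ with $k,k'\in K$. Then $k'\in K\cap K_i$ normalizes
$N_i$, so $[k']$ commutes with $e_i$. Moreover $[k']T_i=T_i[k]$ by lemma
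\ref{lem:lines}(1). Hence $e_i\Psi=T_i\Phi$ implies $e_i[k']\Psi=T_i[k]\Phi$,
which by (\ref{eq:alpha2}) says that $k'\circ\alpha^i=\alpha^i\circ k$.

By lemma \ref{lem:amalgam} we obtain a left action of $B^\times$ on $\LL$. It
lifts left translation on $B^\times$, is linear on each line and commutes with
the right action of $K$, because this is so for $K$ and $\Pi$. Define $\Phi_b$ by
\[
b\,(1,1)=(b,\Phi_b).
\]
Then $\Phi_b\neq0$ and $\Phi_{\Pi^i}=T_i$. The first identity of (\ref{eq:Phi})
follows from $k'(1,1)=(1,1)k'$, and the second is (\ref{eq:alpha2}).
\end{proof}

\subsection{The isomorphism}

\begin{teor}\label{thm:isom}
For each $\beta$-extension $\kappa$ of $\eta$ and each non-zero
$\gamma\in\HH_\Pi$, there is a unique algebra isomorphism
\[
\Theta_{\gamma,\kappa}:\HH_R(B^\times,K^1)\longrightarrow\HH_R(G,\eta)
\]
which maps $\varphi_b$ into $\HH_b$ for all $b\in B^\times$, $\varphi_k$ to $[k]$
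for all $k\in K$, and $\varphi_\Pi$ to $\gamma$.
\end{teor}

\begin{proof}
By (\ref{eq:Phi}) the element $\Phi_b$ depends only on $K^1bK^1$. So, by
(\ref{eq:lines}), there is a linear bijection $\Theta$ with
$\Theta(\varphi_b)=\Phi_b$. Formula (\ref{eq:phi}) gives
\begin{equation}\label{eq:level0}
\varphi_k\varphi_b\varphi_{k'}=\varphi_{kbk'},\qquad
\varphi_{\Pi^i}\varphi_b=\frac1{[N_i:K^1]}\sum_{u\in N_i/K^1}\varphi_{u\Pi^ib}.
\end{equation}
Let $\mathscr{S}$ be the set of $s\in\HH_R(B^\times,K^1)$ such that
$\Theta(s\varphi)=\Theta(s)\Theta(\varphi)$ for all $\varphi$. It is a
subalgebra. Comparing (\ref{eq:level0}) with (\ref{eq:Phi}), we see that it
contains the $\varphi_k$ and the $\varphi_{\Pi^i}$, hence also
$\varphi_{\varpi^{\pm1}}$ and the $\varphi_{\tau_i}$.

Let $\Delta$ be the monoid of matrices $\diag(\varpi^{a_1},\dots,\varpi^{a_n})$
with $a_1\leq\dots\leq a_n$. It is generated by $\varpi^{\pm1}$ and the $\tau_i$.
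Each element of $K^1$ is a product $k^-k^+$ of a lower and an upper triangular
element of $K^1$. For $a,a'\in\Delta$, both $ak^-a^{-1}$ and $a'^{-1}k^+a'$ lie
in $K^1$. Thus $aK^1a'\subset K^1aa'K^1$, and
$\varphi_a\varphi_{a'}=\varphi_{aa'}$ by (\ref{eq:phi}). So $\mathscr{S}$ contains
$\varphi_a$ for all $a\in\Delta$. By the Cartan decomposition
$B^\times=K\Delta K$ it contains every $\varphi_b$. Hence $\Theta$ is an algebra
isomorphism.

Let $\Theta'$ be another isomorphism with the stated properties. By
(\ref{eq:level0}) and (\ref{eq:alpha2}) with $i=1$, the subset
$\{(b,\Theta'(\varphi_b))\mid b\in B^\times\}$ of $\LL$ is mapped onto itself by
$K$ and by $\alpha$. It is therefore the orbit of $(1,1)$, and $\Theta'=\Theta$.
\end{proof}

\begin{rmk}\label{rmk:twist}
Let $(\gamma',\kappa')$ be another choice. By (T3) and the decomposition
$B^\times=B^0\rtimes\langle\Pi\rangle$, there is a character $\chi$ of
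$B^\times$, trivial on $K^1$, such that $\kappa'=\kappa\otimes\chi|_K$ and
$\gamma'=\chi(\Pi)\gamma$. Since $\varphi_b\mapsto\chi(b)\varphi_b$ is an algebra
automorphism, uniqueness gives
$\Theta_{\gamma',\kappa'}(\varphi_b)=\chi(b)\,\Theta_{\gamma,\kappa}(\varphi_b)$
for all $b\in B^\times$.
\end{rmk}

\section{Semisimple types}\label{sec:semisimple}

Let $L$ be a Levi subgroup of $G$. A pair $(C,\varrho)$, consisting of a compact
open subgroup of $G$ and an irreducible representation of it, is
\emph{decomposed above} $(C_L,\varrho_L)$ if $C\cap L=C_L$, if
$\varrho|_{C_L}=\varrho_L$ and if, for all opposite parabolic subgroups $LN$ and
$LN^-$, we have $C=(C\cap N^-)C_L(C\cap N)$ with $\varrho$ trivial on $C\cap N$
and $C\cap N^-$.

Each block of $\RR_R(G)$ is attached in \cite{SS16} to a semisimple supertype.
Grouping the simple characters of this supertype by endo-class produces the
following data (paragraph 6.2 of \cite{SS16}, and propositions 2.30, 2.31 and
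2.33 of \cite{MS14}).

\begin{itemize}
\item[(S1)] A Levi subgroup $L=G_1\times\dots\times G_l$ of $G$, with
$G_j=GL_{m_j}(D)$, and for each $j$ a simple stratum, a Heisenberg representation
$\eta_j$ and a $\beta$-extension $\kappa_j$ for $G_j$ as in section
\ref{sec:simple}. The $\kappa_j$ may be chosen freely. We denote by $B_L^\times$,
$K_L$, $K^1_L$, $J_L$ and $J^1_L$ the products of the corresponding groups, and
we put $\eta_L=\bigotimes_j\eta_j$ and $\kappa_L=\bigotimes_j\kappa_j$.
\item[(S2)] Pairs $(\bJ,\bm\kappa)$ and $(\bJ^1,\bm\eta)$, decomposed above
$(J_L,\kappa_L)$ and $(J^1_L,\eta_L)$ respectively. The pro-$p$-group $\bJ^1$ is
normal in $\bJ=K_L\bJ^1$, we have $\bm\eta=\bm\kappa|_{\bJ^1}$, and
$I_G(\bm\eta)=\bJ^1B_L^\times\bJ^1$. Only $\bm\kappa$ depends on the choice of
the $\kappa_j$.
\end{itemize}

\noindent
The objects in (S2) carry the subscript $max$ in \cite{SS16} and \cite{Chi18}. We
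write $\mathscr{G}$ for $\bJ/\bJ^1=K_L/K^1_L$, which is a product of finite
general linear groups.

We need the basic theorem on covers, proved in (6.12) and (7.2) of \cite{BK98}
for complex representations and in II.6--II.8 of \cite{Vig98} for modular ones.

\begin{prop}[Bushnell--Kutzko, Vign\'eras]\label{prop:cover}
Suppose that $(\bJ^1,\bm\eta)$ is decomposed above $(J^1_L,\eta_L)$ and that
$I_G(\bm\eta)\subset\bJ^1L\bJ^1$. Then there is an algebra isomorphism
$\mathsf{t}:\HH_R(L,\eta_L)\to\HH_R(G,\bm\eta)$ which, for $x\in L$, maps
functions supported in $J^1_LxJ^1_L$ to functions supported in $\bJ^1x\bJ^1$, and
which satisfies $\mathsf{t}(\Phi)(x)=\Phi(x)$ whenever $x\in L$ normalizes
$\bJ^1$.
\end{prop}

We fix such a $\mathsf{t}$. For each $j$ we choose $\gamma_j$ as in theorem
\ref{thm:isom}, and we write $\bm\gamma=(\gamma_1,\dots,\gamma_l)$.

\begin{corol}\label{cor:isom}
There is a support-preserving algebra isomorphism
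\[
\Theta_{\bm\gamma,\bm\kappa}:\HH_R(B_L^\times,K^1_L)\longrightarrow
\HH_R(G,\bm\eta)
\]
which, for $k\in K_L$, maps $\varphi_k$ to the element $[k]$ defined by
$\bm\kappa$.
\end{corol}

\begin{proof}
The algebras $\HH_R(B_L^\times,K^1_L)$ and $\HH_R(L,\eta_L)$ are the tensor
products of the algebras attached to the $l$ factors. We take
$\Theta_{\bm\gamma,\bm\kappa}=\mathsf{t}\circ\bigotimes_j
\Theta_{\gamma_j,\kappa_j}$. An element $k\in K_L$ normalizes $\bJ^1$, so the
image of $\varphi_k$ is supported in $k\bJ^1$ and takes the value
$\kappa_L(k)=\bm\kappa(k)$ at $k$.
\end{proof}

\section{The category equivalence}\label{sec:equivalence}

\subsection{The blocks of $\RR_R(G)$}

We keep the data of section \ref{sec:semisimple}. For a representation $(\pi,V)$
of $G$, let $\sK_{\bm\kappa}(V)$ be the space $\Hom_{\bJ^1}(\bm\eta,V)$ with the
action of $\mathscr{G}$ given by
\[
k\cdot f=\pi(k)\circ f\circ\bm\kappa(k)^{-1}.
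\]
Let $\mathbf{Y}$ be the set of equivalence classes of supercuspidal pairs of
$\mathscr{G}$ in the sense of definition 1.14 of \cite{SS16}. Two pairs are
equivalent if, up to conjugacy, one is obtained from the other by twisting each
supercuspidal factor by an automorphism of the residue field of the relevant $D'$
over that of its centre. For $\omega\in\mathbf{Y}$ and a representation $X$ of
$\mathscr{G}$, let $X[\omega]$ be the largest subrepresentation of $X$ whose
irreducible subquotients all have supercuspidal support in $\omega$. Let
$V[\omega]$ be the subrepresentation of $V$ generated by the images of the maps
in $\sK_{\bm\kappa}(V)[\omega]$, and let $\RR(G,\bm\kappa,\omega)$ be the full
subcategory of those $V$ such that $V=V[\omega]$.

The next statement gathers lemma 9.1, corollary 9.4, theorem 10.4 and
propositions 10.5 and 10.6 of \cite{SS16}.

\begin{teor}[S\'echerre--Stevens]\label{thm:SS}
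\mbox{}
\begin{enumerate}
\item The categories $\RR(G,\bm\kappa,\omega)$, $\omega\in\mathbf{Y}$, are
distinct blocks of $\RR_R(G)$. The block from which the data (S1) and (S2) were
obtained is one of them.
\item For every $V$, the subrepresentation generated by the images of the maps in
$\sK_{\bm\kappa}(V)$ is $\bigoplus_{\omega}V[\omega]$, and $V[\omega]$ belongs to
$\RR(G,\bm\kappa,\omega)$.
\end{enumerate}
\end{teor}

It follows that $\RR(G,\bm\eta)=\bigoplus_\omega\RR(G,\bm\kappa,\omega)$ is a
direct factor of $\RR_R(G)$.

Likewise, the level-$0$ subcategory $\RR(B_L^\times,K^1_L)$ is a direct factor of
$\RR_R(B_L^\times)$. For $l=1$ this is theorem \ref{thm:SS} for the group
$B_L^\times$, the null stratum and the trivial character (see also II.5 of
\cite{Vig96}). In general one applies this to each factor in turn, since the
decomposition of a representation under one factor is preserved by the others.

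\subsection{The equivalence}

For $V$ in $\RR(G,\bm\eta)$, we regard $\mathbf{M}_{\bm\eta}(V)$ as a module over
$\HH_R(B_L^\times,K^1_L)$ through $\Theta_{\bm\gamma,\bm\kappa}$ and we put
\[
\mathbf{F}_{\bm\gamma,\bm\kappa}(V)=\mathbf{M}_{\bm\eta}(V)
\otimes_{\HH_R(B_L^\times,K^1_L)}\ind_{K^1_L}^{B_L^\times}1 .
\]

\begin{teor}\label{thm:equivalence}
The functor $\mathbf{F}_{\bm\gamma,\bm\kappa}$ is an equivalence from
$\RR(G,\bm\eta)$ to $\RR(B_L^\times,K^1_L)$. There is an isomorphism of
representations of $\mathscr{G}$
\[
\mathbf{F}_{\bm\gamma,\bm\kappa}(V)^{K^1_L}\cong\sK_{\bm\kappa}(V),
\]
natural in $V$.
\end{teor}

\begin{proof}
Proposition \ref{prop:Morita} applies to both categories. With corollary
\ref{cor:isom}, it shows that $\mathbf{F}_{\bm\gamma,\bm\kappa}$ is an
equivalence and that
\begin{equation}\label{eq:invariants}
\mathbf{F}_{\bm\gamma,\bm\kappa}(V)^{K^1_L}\cong\mathbf{M}_{\bm\eta}(V)
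\end{equation}
naturally, as modules over $\HH_R(B_L^\times,K^1_L)$. Let $k\in K_L$. By
(\ref{eq:action}), $\varphi_{k^{-1}}$ acts as $k$ on the left-hand side. On the
right-hand side it acts through $[k^{-1}]$, that is, by
$f\mapsto\pi(k)\circ f\circ\bm\kappa(k)^{-1}$.
\end{proof}

\subsection{Correspondence between blocks}

For $\omega\in\mathbf{Y}$, let $\RR(B_L^\times,K_L,\omega)$ be the full
subcategory of representations $Z$ of $B_L^\times$ which are generated by
$Z^{K^1_L}[\omega]$.

\begin{teor}\label{thm:blocks}
For each $\omega\in\mathbf{Y}$, the category $\RR(B_L^\times,K_L,\omega)$ is a
level-$0$ block of $\RR_R(B_L^\times)$, and $\mathbf{F}_{\bm\gamma,\bm\kappa}$
restricts to an equivalence
\[
\RR(G,\bm\kappa,\omega)\simeq\RR(B_L^\times,K_L,\omega).
\]
\end{teor}

\begin{proof}
An object $V$ of $\RR(G,\bm\eta)$ lies in $\RR(G,\bm\kappa,\omega)$ if and only
if no proper subrepresentation $W$ of $V$ satisfies
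$\sK_{\bm\kappa}(W)[\omega]=\sK_{\bm\kappa}(V)[\omega]$. The objects of
$\RR(B_L^\times,K_L,\omega)$ are characterized in $\RR(B_L^\times,K^1_L)$ in the
same way, with $K^1_L$-invariants in place of $\sK_{\bm\kappa}$. By theorem
\ref{thm:equivalence}, the functor $\mathbf{F}_{\bm\gamma,\bm\kappa}$ induces a
bijection on subrepresentations and matches the two conditions. This gives the
equivalence. An equivalence of categories maps blocks to blocks, so
$\RR(B_L^\times,K_L,\omega)$ is a block of $\RR(B_L^\times,K^1_L)$, and hence of
$\RR_R(B_L^\times)$.
\end{proof}

By theorem \ref{thm:SS}(1), every block of $\RR_R(G)$ is of the form
$\RR(G,\bm\kappa,\omega)$ for suitable data. The theorem of the introduction
follows, with $G'=B_L^\times$.

\subsection{Dependence on the choices}

Theorem \ref{thm:blocks} shows that the correspondence between blocks does not
depend on $\bm\gamma$. Let $(\bm\gamma',\bm\kappa')$ be obtained from other
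choices of the $\gamma_j$ and $\kappa_j$, and let $\chi$ be the character of
$B_L^\times$ which is the product of the characters given by remark
\ref{rmk:twist}.

\begin{prop}
The functors $\mathbf{F}_{\bm\gamma',\bm\kappa'}$ and
$V\mapsto\mathbf{F}_{\bm\gamma,\bm\kappa}(V)\otimes\chi^{-1}$ are naturally
isomorphic.
\end{prop}

\begin{proof}
By remark \ref{rmk:twist} we have
$\Theta_{\bm\gamma',\bm\kappa'}(\varphi_b)=
\chi(b)\Theta_{\bm\gamma,\bm\kappa}(\varphi_b)$. By (\ref{eq:action}), twisting a
representation of $B_L^\times$ by $\chi^{-1}$ multiplies the action of
$\varphi_b$ on its $K^1_L$-invariants by $\chi(b)$. So, by
(\ref{eq:invariants}), the two functors become isomorphic after taking
$K^1_L$-invariants, and proposition \ref{prop:Morita} concludes the proof.
\end{proof}

\end{document}
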